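# Detailed balance in impurity radio-frequency spectroscopy beyond linear response

Claude

*Autonomous unpublished manuscript*

**Abstract.** The injection and ejection spectra of an impurity in a thermal medium obey a detailed balance condition that contains the impurity free energy. The known condition is restricted to linear response. We prove that it holds for the full transfer probabilities, at any Rabi frequency and pulse length, if the pulse is switched on and off by exponential frequency sweeps of rate $2\pi T$, in opposite directions for injection and ejection. The medium is arbitrary, and the result extends to the complete transfer of any number of interacting impurities. It is exact in the limit of a wide sweep, and we bound the error of a finite sweep uniformly in the medium, the volume and the pulse length. For an impurity that has thermalized under a strong drive, the same sweeps give both the undriven and the driven free energy from two populations.

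## I. Introduction

Radio-frequency (rf) spectroscopy probes an impurity in a quantum gas by driving it between two internal states. Injection transfers it from a reference state $\downarrow$ to an interacting state $\uparrow$, and ejection does the opposite. Liu, Shi, Parish and Levinsen [1,2] showed that the two golden-rule spectra of a single impurity satisfy

$$
I_{\rm ej}(-\omega)=e^{\beta(\Delta F-\omega)}I_{\rm inj}(\omega). \tag{1}
$$

Here $\Delta F$ is the impurity free energy, $\beta=1/T$, and $\hbar=k_B=1$. Equation (1) is a form of the Tasaki–Crooks theorem [3], which Heyl and Kehrein had connected to optical spectra [4].

Two recent experiments use this relation. Krom *et al.* [5] verified it for heavy Fermi polarons and extracted $\Delta F$. They had to correct for saturation above transferred fractions of about $0.3$, and they attribute part of a systematic discrepancy to finite resolution. Huang *et al.* [6] linked the linear spectrum to the zero crossing of the steady-state magnetization, again for weak drive. Strongly driven polarons are studied actively [7,8], but we know of no counterpart of Eq. (1) for them.

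The difficulty is that a strong or short pulse does not deposit a definite energy $\omega$. The Tasaki–Crooks theorem then involves the distribution of work, which populations do not reveal. Existing general schemes measure this distribution with an auxiliary qubit [9].

In this paper we show that suitable pulse edges remove the difficulty. With these edges, the transfer probabilities of a single impurity satisfy

$$
P_{\rm ej}(\omega)=e^{\beta(\Delta F-\omega)}P_{\rm inj}(\omega)
$$

to all orders in the drive. The relation therefore holds through saturation, Rabi oscillations and their damping. Equation (1) is its weak-drive, long-pulse limit.

Two earlier ideas enter the derivation. At first order, an exponential chirp produces thermal factors, as in the Unruh effect [10]. Beyond first order, amplitudes of extremal levels can be continued to complex time, as Shytov and Sinitsyn showed for multistate Landau–Zener models [11,12]. The closest mathematical work is Ref. [12], which treats finite matrices of the form $A+Bs+C/s$. With $s=e^{2\pi Tt}$, one edge of our pulse has this form, whereas the full pulse contains an additional term $1/s^2$. What we add is the identity for the full pulse, its consequence for spectroscopy, and a proof for unbounded many-body Hamiltonians with a uniform error bound.

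Section II defines the protocols and states the detailed balance condition. Section III treats the thermodynamic consequences, Sec. IV examines a solvable example, and Sec. V concludes. The proofs are in the appendices.

## II. Impurity transfer probabilities

### A. Definitions of transfer probabilities

We consider $N$ impurities. The operator $\hat n$ counts those in state $\uparrow$, including any bound in closed-channel molecules, and $\Pi_n$ projects onto its eigenvalue $n=0,\dots,N$. We make three assumptions.

1. The undriven Hamiltonian $H$ is self-adjoint, commutes with $\hat n$, and has $\mathrm{Tr}\,e^{-\beta H}<\infty$. Chemical potentials of the medium are included in $H$.
2. The coupling $V$ is bounded and self-adjoint, and changes $\hat n$ by $\pm1$.
3. An antiunitary time reversal $\Theta$ commutes with $H$, $V$ and $\hat n$.

If the third assumption fails, the results hold with injection performed in the time-reversed system. Both spin states may interact with the medium, and the impurities may interact with each other and have any statistics. Zero-range interactions are allowed whenever they define a Hamiltonian satisfying the first assumption. The usual rf coupling is

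$$
V=\Omega\sum_{\bf k}\big(c^\dagger_{{\bf k}\uparrow}c_{{\bf k}\downarrow}+{\rm h.c.}\big),\qquad \|V\|\le N\Omega .
$$

We define $Z_n=\mathrm{Tr}[\Pi_ne^{-\beta H}]$ and $\Delta F=T\ln(Z_0/Z_N)$. For $N=1$ this is the free energy in Eq. (1).

The drive has constant amplitude for $|t|\le\tau$. Its instantaneous frequency, measured from the bare transition, is $\omega+\delta(t)$ for ejection and $\omega-\delta(t)$ for injection, where

$$
\delta(t)=2\pi T\left[e^{2\pi T(t-t_p/2)}+e^{-2\pi T(t+t_p/2)}\right],\qquad t_p\ge0. \tag{2}
$$

For $Tt_p\gg1$, this is an ordinary pulse of frequency $\omega$ and length $t_p$ that is switched on and off by detuning it. The largest detuning is $\delta_{\max}=\delta(\tau)$.

In the rotating-wave approximation, the Hamiltonians in the frame of the drive are

$$
H_\pm(t)=K+V\mp\delta(t)\hat n,\qquad K=H-\omega\hat n .
$$

Let $U_\pm$ be their propagators from $-\tau$ to $\tau$. Starting from thermal equilibrium, the transfer probabilities are

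$$
P^\tau_{\rm ej}=\frac{\mathrm{Tr}[\Pi_0U_+\Pi_Ne^{-\beta H}U_+^\dagger]}{Z_N},\qquad
P^\tau_{\rm inj}=\frac{\mathrm{Tr}[\Pi_NU_-\Pi_0e^{-\beta H}U_-^\dagger]}{Z_0}. \tag{3}
$$

For $N=1$ these are the measured transferred fractions. For $N>1$ they are the probabilities of transferring every impurity.

### B. Properties of transfer probabilities

Let $|m\rangle$ and $|\nu\rangle$ be eigenstates of $H$ with $\hat n=0$ and $\hat n=N$, respectively. Their energy mismatch with the drive is $\epsilon_{\nu m}=E_\nu-E_m-N\omega$.

**Theorem 1.** *After removal of the free phases, the amplitudes $\langle m|U_\pm|\nu\rangle$ have limits $A^\pm_{m\nu}$ as $\tau\to\infty$, and*

$$
A^+_{m\nu}=e^{\beta\epsilon_{\nu m}/2}A^-_{m\nu}. \tag{4}
$$

The proof is in App. B. The factor in Eq. (4) is exactly the one needed to convert the thermal weight of $|\nu\rangle$ into that of $|m\rangle$. Summing over states gives the main result.

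**Theorem 2.** *For every $V$, $\omega$ and $t_p$, the probabilities (3) have limits as $\tau\to\infty$, and*

$$
\boxed{P_{\rm ej}(\omega)=e^{\beta(\Delta F-N\omega)}P_{\rm inj}(\omega).} \tag{5}
$$

*For a finite sweep with $\delta_{\max}\ge6\pi T$,*

$$
\big|qP^\tau_{\rm ej}-(1-q)P^\tau_{\rm inj}\big|\le c\,N(1+\beta\|V\|)^4\,\frac{\ln(\beta\delta_{\max})}{\sqrt{\beta\delta_{\max}}}, \tag{6}
$$

*where $q=[1+e^{\beta(\Delta F-N\omega)}]^{-1}$ and $c$ is an absolute constant.*

The proof is in App. C. The right side of Eq. (6) is independent of $H$, $\omega$ and $t_p$. The bound therefore survives the thermodynamic limit at fixed $N$, the zero-range limit and the long-time limit, in any order.

The momentum-resolved relation of Ref. [1] extends as well. For one impurity whose $\downarrow$ state is free, with Boltzmann distribution $n_B({\bf p})$,

$$
P_{\rm ej}({\bf p},\omega)=e^{\beta(\Delta F-\omega)}\,n_B({\bf p})\,P_{\rm inj}(-{\bf p},\omega). \tag{7}
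$$

The momentum is the final one on the left and the initial one on the right.

Perturbation theory for $N=1$ illustrates the mechanism, although the proof does not use it. Set $2\pi T=1$, so that $\delta=D\cosh t$ with $D=2e^{-t_p/2}$. Consider a term with an odd number of spin flips at ordered times $t_j=s+u_j$. The chirp contributes the phase

$$
\pm D\sum_j(-1)^{j+1}\sinh t_j=\pm D\sqrt{a_+a_-}\,\sinh(s+s_0),
$$

where $a_\pm=\sum_j(-1)^{j+1}e^{\pm u_j}$ and $e^{2s_0}=a_+/a_-$. Time ordering makes both $a_\pm$ positive. The medium depends on the common time $s$ only through $e^{-i\epsilon_{\nu m}s}$, and

$$
\int_{-\infty}^{\infty} ds\,e^{-i\epsilon s\pm ir\sinh s}=2e^{\pm\pi\epsilon/2}K_{i\epsilon}(r)\qquad(r>0), \tag{8}
$$

with $K_{i\epsilon}$ a modified Bessel function. Every order thus has the ratio in Eq. (4).

### C. Relation to linear response

For $N=1$, Eq. (8) gives, to second order in $\Omega$,

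$$
P_{\rm ej}=\Omega^2\!\int d\omega'\,I_{\rm ej}(-\omega')\,w_+(\omega'-\omega),\qquad
P_{\rm inj}=\Omega^2\!\int d\omega'\,I_{\rm inj}(\omega')\,w_-(\omega'-\omega),
$$

where

$$
w_\pm(\epsilon)=\frac{e^{\pm\beta\epsilon/2}}{(\pi T)^2}\Big[K_{i\epsilon/2\pi T}\big(2e^{-\pi Tt_p}\big)\Big]^2 .
$$

For long pulses and $|\epsilon|\ll T$, both line shapes reduce to $4\sin^2(\epsilon t_p/2)/\epsilon^2$. As $t_p\to\infty$, $w_\pm/(2\pi t_p)$ tends to a Dirac delta function. The probabilities then become $t_p$ times the golden-rule rates, and Eq. (5) becomes Eq. (1).

## III. Impurity thermodynamics

### A. Free energy

Whenever the signals are nonzero, Eq. (5) gives

$$
\Delta F=N\omega+T\ln\frac{P_{\rm ej}}{P_{\rm inj}} .
$$

No correction for saturation or Fourier broadening is needed. The coupling can be uncalibrated and spatially inhomogeneous, provided it is the same in both runs. As functions of $t_p$, the injection and ejection Rabi oscillations are proportional, and at $\omega=\Delta F/N$ they coincide.

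Suppose that the edges are designed for an inverse temperature $\beta'\ne\beta$. Theorem 1 involves no thermal state, so it holds with $\beta'$. The summation in App. C then gives

$$
\frac{P_{\rm ej}}{P_{\rm inj}}=e^{\beta(\Delta F-N\omega)}\big\langle e^{(\beta'-\beta)\epsilon_{\nu m}}\big\rangle_{\rm inj}, \tag{9}
$$

where the average runs over successful injection events. For a square pulse, the Tasaki–Crooks theorem gives Eq. (9) with $\beta'=0$. Matching the edges to the temperature eliminates this unknown average.

### B. Free energy of the driven impurity

Now assume, as in Refs. [6–8], that the system has reached the Gibbs state of $K+V$ under a continuous drive. Let $Z_V=\mathrm{Tr}\,e^{-\beta(K+V)}$. We read out the system by sweeping the frequency as $\omega\pm2\pi Te^{2\pi Tt}$, from $t=-\infty$ to $t=\infty$.

**Theorem 3.** *The probability $Q_\downarrow$ of finding $\hat n=0$ after the upward sweep and the probability $Q_\uparrow$ of finding $\hat n=N$ after the downward sweep are*

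$$
Q_\downarrow=\frac{Z_0}{Z_V},\qquad Q_\uparrow=\frac{e^{\beta N\omega}Z_N}{Z_V}. \tag{10}
$$

The proof is in App. D. For finite matrices, the amplitude identity behind Eq. (10) is a constraint of the kind found in Ref. [12].

For $N=1$, Eq. (10) implies

$$
\frac{Q_\uparrow-Q_\downarrow}{Q_\uparrow+Q_\downarrow}=\tanh\frac{\beta(\omega-\Delta F)}2,\qquad
Q_\uparrow+Q_\downarrow=\frac{Z_{V=0}}{Z_V}.
$$

Reference [6] obtains the first form for the magnetization at weak drive. With the swept readout it holds at any drive strength. The second relation measures the change in free energy caused by the drive.

## IV. Two-level impurity

An isolated two-level system provides a nonperturbative check and shows the size of the signal. Let its splitting be $\Delta F$, and define $\epsilon=\Delta F-\omega$ and $R=\sqrt{\epsilon^2+4\Omega^2}$. If one pulse is used for both protocols, unitarity forces $P_{\rm ej}=P_{\rm inj}$. Equation (5) would then fail for $\epsilon\neq0$, so the two pulses must differ.

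For $Tt_p\gg1$, each edge in Eq. (2) is a beam splitter between the bare states and the dressed states of energies $\lambda_\pm=(\epsilon\pm R)/2$. The known solution of the exponential model [13,12] gives the splitting probability

$$
p=\frac{e^{-\beta\lambda_-}-1}{e^{-\beta\lambda_-}-e^{-\beta\lambda_+}}
$$

for the ejection pulse. The injection pulse follows from $\epsilon\to-\epsilon$. The Rabi oscillations have contrast $4p(1-p)$, which equals

$$
\mathcal C_\pm=2e^{\pm\beta\epsilon/2}\,\frac{\cosh(\beta R/2)-\cosh(\beta\epsilon/2)}{\sinh^2(\beta R/2)} .
$$

Thus $\mathcal C_+/\mathcal C_-=e^{\beta\epsilon}$ for every $\Omega$, as Eq. (5) requires.

On resonance the contrast is $\mathrm{sech}^2(\beta\Omega/2)$. It is of order one for $\Omega\lesssim T$ and exponentially small for $\Omega\gg T$. In Ref. [5], $T\simeq0.29\,\mu$K and the Rabi frequencies $2\Omega/2\pi$ range from $3.2$ to $12.8$ kHz, which corresponds to contrasts between $0.98$ and $0.76$. The edge time $1/(2\pi T)\simeq4\,\mu$s is short compared with the pulse lengths of $230$ and $372\,\mu$s used there.

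## V. Conclusion

Detailed balance between injection and ejection does not require linear response. For the pulses in Eq. (2), it relates the measured populations at any drive strength and duration, in any thermal medium.

The result has limitations. The temperature must be known to shape the pulse, and the sweep must remain within the rotating-wave description. The bound (6) is a worst case over all media, and we have not optimized its constant. For several correlated impurities, Eq. (5) concerns complete transfer, which is typically rare at large $N$. We have not obtained a nonlinear relation for the mean transferred fraction at finite impurity density.

## Appendix A: Evolution far from resonance

Throughout the appendices, $2\pi T=1$, $\delta(t)=D\cosh t$ with $0<D\le2$, and $g=1+\|V\|$. The letter $c$ denotes absolute constants. The function $v(t)=D\sinh t$ is both the sweep rate and the accumulated phase. Since $v(t+s)\ge e^sv(t)$ for $t,s\ge0$,

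$$
\int_t^\infty v^{-1/2}\le2v(t)^{-1/2},\qquad\int_0^tv^{1/2}\le2v(t)^{1/2}. \tag{A1}
$$

Every generator below is a self-adjoint operator $L$ plus a bounded term that is smooth in norm. Its propagator is given by a convergent Dyson series, preserves the domain of $L$, and is analytic in any parameter on which the bounded term depends analytically [14].

We also use van der Corput's lemma [15]. If $f$ is real with $|f''|\ge r>0$ on an interval, and $h$ is decreasing with $0\le h\le1$, then $|\int he^{if}|\le8r^{-1/2}$.

**Lemma.** *Let $\hat k$ be self-adjoint with spectrum in $\{0,\dots,N\}$ and commute with $L$, and let $V$ change $\hat k$ by $\pm1$. For $0\le y\le\pi$ and $0<t\le\tau$, define $W$ by*

$$
-\partial_tW(t,\tau)=i\big[L+V-\delta(t-iy)\hat k\big]W(t,\tau),\qquad W(\tau,\tau)=1 .
$$

*Then $\|W\|\le1$. For real $\lambda$ and any $\xi$ in the domain of $L$ with $\hat k\xi=0$,*

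$$
\big\|W(t,\tau)\xi-e^{iL(\tau-t)}\xi\big\|\le\frac{cg^2}{\sqrt{v(t)}}\big(\|\xi\|+\|(L-\lambda)\xi\|\big). \tag{A2}
$$

*Proof.* The Hermitian part of the generator is $-v(t)\sin y\,\hat k\le0$, so $W$ is a contraction. Equation (A2) is then trivial for $v(t)<1$, and we assume $v(t)\ge1$. Removing a common phase, we also set $\lambda=0$.

Let $W_0$ be the propagator for $V=0$. On the subspace $\hat k=1$, at spectral value $E$ of $L$,

$$
W_0(t,s)=e^{-D\sin y\,(\cosh s-\cosh t)}\;e^{i[E(s-t)-D\cos y\,(\sinh s-\sinh t)]}.
$$

On this subspace define $M(t,s)=\int_s^\tau W_0(t,s')\,ds'$ for $s\ge t$. If $\sin y\ge1/\sqrt2$, the decaying factor gives $\|M\|\le\sqrt2/v(s)$. Otherwise the phase has second derivative at least $v(s)/\sqrt2$ in magnitude, and van der Corput's lemma applies. In both cases $\|M(t,s)\|\le cv(s)^{-1/2}$, uniformly in $E$.

Put $f(s)=Ve^{iL(\tau-s)}\xi$, which lies in the subspace $\hat k=1$. Integration by parts gives

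$$
\chi(t)\equiv i\int_t^\tau W_0(t,s)f(s)\,ds=iM(t,t)f(t)+i\int_t^\tau M(t,s)\dot f(s)\,ds .
$$

By Eq. (A1), $\|\chi(t)\|\le cg\,v(t)^{-1/2}(\|\xi\|+\|L\xi\|)$. Duhamel's formula gives the exact identity

$$
W(t,\tau)\xi=e^{iL(\tau-t)}\xi+\chi(t)+i\int_t^\tau W(t,s)V\chi(s)\,ds .
$$

Using $\|W\|\le1$ and Eq. (A1) again proves Eq. (A2). ∎

## Appendix B: Detailed balance condition for amplitudes

Let $\kappa_m$ and $\kappa_\nu$ be the eigenvalues of $K$, so that $\kappa_\nu-\kappa_m=\epsilon_{\nu m}$. Take $z=x+iy$ in the rectangle $|x|\le1$, $0\le y\le\pi$. Let $U_z(t,s)$ be the real-time propagator of $K+V-\delta(t+z)\hat n$. Only the drive is continued to complex values, so no growing exponential of $H$ appears.

The amplitude with free phases removed is

$$
A(z;t_2,t_1)=e^{i\kappa_mt_2-i\kappa_\nu t_1+iNv(t_1+z)}\langle m|U_z(t_2,t_1)|\nu\rangle .
$$

It is entire in $z$. Let $\tilde U_z$ be the propagator of $K+V+\delta(t+z)(N-\hat n)$, which differs from $U_z$ by a scalar factor. For $t_1<-2$ and $t_2>2$,

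$$
A(z;t_2,t_1)=e^{iNv(z-2)}\langle{\rm out}|U_z(2,-2)|{\rm in}\rangle ,
$$

$$
|{\rm out}\rangle=e^{-i\kappa_mt_2}U_z(t_2,2)^\dagger|m\rangle,\qquad
|{\rm in}\rangle=e^{-i\kappa_\nu t_1}\tilde U_z(-2,t_1)|\nu\rangle .
$$

The Lemma applies to the outgoing vector with operators $(K,V,\hat n)$ and time variable $t+x$. It applies to the incoming vector with operators $(-K,-V,N-\hat n)$ and time variable $-t-x$.

Both evolutions are contractions. By Eq. (A2), any further increase of $t_2$ changes $|{\rm out}\rangle$ by at most $cg^2v(t_2-1)^{-1/2}$, and likewise for $|t_1|$ and $|{\rm in}\rangle$. Hence $A(z;t_2,t_1)$ converges uniformly on the rectangle as $t_2\to\infty$ and $t_1\to-\infty$. Its limit $A(z)$ is continuous there and analytic in the interior.

For real $z=x$, shifting the drive is a translation in time:

$$
A(x;t_2,t_1)=e^{i\epsilon_{\nu m}x}A(0;t_2+x,t_1+x).
$$

The function $A(z)-e^{i\epsilon_{\nu m}z}A(0)$ therefore vanishes on the real side of the rectangle. By Schwarz reflection and the identity theorem, it vanishes throughout.

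Finally, $\delta(t+i\pi)=-\delta(t)$, so $A(0)=A^+_{m\nu}$ and $A(i\pi)=A^-_{m\nu}$. This gives $A^-_{m\nu}=e^{-\pi\epsilon_{\nu m}}A^+_{m\nu}$, which is Eq. (4) because $\beta=2\pi$. ∎

## Appendix C: Thermal averages and finite sweeps

To sum Eq. (4) over states, we must show that no probability escapes to high energy as $\tau\to\infty$.

We work in the Hilbert space of Hilbert–Schmidt operators. There $L\xi=K\xi-\xi K$ is self-adjoint, and $V$, $\hat n$ and $\Pi_n$ act by left multiplication. The generator $\mathcal L_z(t)=L+V-\delta(t+z)\hat n$ has the propagator $\mathcal U_z(t,s)\xi=U_z(t,s)\xi e^{iK(t-s)}$. With $\mathcal Z=Z_0+e^{\beta N\omega}Z_N$, define

$$
\xi_0=\frac{\Pi_Ne^{-\beta K/2}}{\sqrt{\mathcal Z}},\qquad
\psi_\tau(t)=e^{-iNv(\tau)}\mathcal U_0(t,-\tau)\xi_0,\qquad
\varphi_\tau=e^{iL\tau}\Pi_0\psi_\tau(\tau).
$$

Then $L\xi_0=0$, $\|\xi_0\|\le1$ and $\|\varphi_\tau\|^2=qP^\tau_{\rm ej}$. The matrix elements of $\varphi_\tau$ are $A(0;\tau,-\tau)e^{-\beta\kappa_\nu/2}/\sqrt{\mathcal Z}$.

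We will twice use the following identity. It holds for each of our generators and for $\xi$ in the domain of $L$, and follows by differentiating $\mathcal U(t,r)\mathcal L(r)\mathcal U(r,s)$ with respect to $r$:

$$
\mathcal L(t)\mathcal U(t,s)\xi-\mathcal U(t,s)\mathcal L(s)\xi=\int_s^t\mathcal U(t,r)\dot{\mathcal L}(r)\mathcal U(r,s)\xi\,dr . \tag{C1}
$$

**1. Incoming edge.** Apply the Lemma to $\xi_0$ with operators $(-L,-V,N-\hat n)$ and $y=0$. For $\tau'\ge\tau$ and $t\ge-\tau$, unitarity then gives

$$
\|\psi_{\tau'}(t)-\psi_\tau(t)\|\le cg^2v(\tau)^{-1/2}. \tag{C2}
$$

The Lemma also gives $\|(N-\hat n)\psi_\tau(-t)\|\le cNg^2v(t)^{-1/2}$ for $0<t\le\tau$. Insert this into Eq. (C1) for the generator $L+V+\delta(t)(N-\hat n)$ on $[-\tau,0]$. Using Eq. (A1) and $D\le2$, we obtain

$$
\|L\psi_\tau(0)\|\le cNg^2\big[1+v(\tau)^{1/2}\big]. \tag{C3}
$$

**2. Large positive energy transfer.** Fix $t\ge0$ and $\xi$ in the domain of $L$, and set $f(y)=\Pi_0\,\mathcal U_{iy}(t,0)\xi$ for $0\le y\le\pi$. The propagator here is a contraction. Since $\partial_z\mathcal L_z=\partial_t\mathcal L_z$, Duhamel's formula and Eq. (C1) give

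$$
f'(y)=Lf(y)+r(y),\qquad r(y)=\Pi_0\big[V\mathcal U_{iy}(t,0)-\mathcal U_{iy}(t,0)\mathcal L_{iy}(0)\big]\xi .
$$

The large detuning $\delta(t+iy)$ has dropped out because $\Pi_0\hat n=0$. Thus $\|r\|\le\|L\xi\|+2(g+N)\|\xi\|$.

Let $X$ be the spectral projector onto $L>w$, with $w\ge1$. Integrating the equation for $f$ yields

$$
Xf(0)=e^{-\pi L}Xf(\pi)-\int_0^\pi e^{-yL}Xr(y)\,dy ,
$$

and hence $\|Xf(0)\|\le e^{-\pi w}\|\xi\|+w^{-1}\sup_y\|r(y)\|$.

Choose $\xi=\psi_{\tau_1}(0)$ with $v(\tau_1)=\min\{w,v(\tau)\}$. By Eq. (C2), $\xi$ differs from $\psi_\tau(0)$ by at most $cg^2w^{-1/2}$. By Eq. (C3), $\|L\xi\|\le cNg^2w^{1/2}$. Therefore $\|X\Pi_0\psi_\tau(t)\|\le cNg^2w^{-1/2}$.

**3. Large negative energy transfer.** We can write $\psi_\tau(t)=Oe^{-\beta K/2}/\sqrt{\mathcal Z}$ with $\|O\|\le1$. The squared norm of the part of $\Pi_0\psi_\tau(t)$ with $L<-w$ is

$$
\frac1{\mathcal Z}\sum_{\kappa_\nu>\kappa_m+w}|O_{m\nu}|^2e^{-\beta\kappa_\nu}\le e^{-\beta w}\frac{Z_0}{\mathcal Z}\le e^{-\beta w}.
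$$

Together with step 2, this shows that for all $\tau>0$, $t\ge0$ and $w\ge1$,

$$
\big\|\mathbf 1_{|L|>w}\,\Pi_0\psi_\tau(t)\big\|\le cNg^2w^{-1/2}. \tag{C4}
$$

**4. Outgoing edge.** Let $\tau'\ge\tau$, write $v=v(\tau)\ge2$, and put $h(t)=e^{iLt}\Pi_0\psi_{\tau'}(t)$. For any $\xi=\Pi_0\xi$,

$$
\langle\xi,h(\tau')-h(\tau)\rangle=\big\langle\big[\mathcal U_0(\tau',\tau)^\dagger e^{-iL\tau'}-e^{-iL\tau}\big]\xi,\ \psi_{\tau'}(\tau)\big\rangle .
$$

Take $\xi=h(\tau')\pm h(\tau)$, which obeys a tail bound of the form (C4). Its part with $|L|>v$ contributes at most $cNg^2v^{-1/2}$.

Split the remainder into pieces $\xi_j$ with $L\in[j,j+1)$. By the Lemma with $\lambda=j$, each piece contributes at most $cg^2v^{-1/2}\|\xi_j\|$. The Cauchy–Schwarz inequality and Eq. (C4) bound the sum of $\|\xi_j\|$ over each dyadic range of $|j|$ by $cNg^2$. There are at most $c\ln v$ such ranges, so

$$
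\big|\langle h(\tau')\pm h(\tau),\,h(\tau')-h(\tau)\rangle\big|\le cNg^4v^{-1/2}\ln v .
$$

Now $h(\tau')=\varphi_{\tau'}$, and Eq. (C2) bounds $\|h(\tau)-\varphi_\tau\|$. The lower sign therefore shows that $\varphi_\tau$ converges in norm. The real part with the upper sign gives the rate of convergence of $\|\varphi_\tau\|^2$. Consequently,

$$
qP_{\rm ej}=\frac1{\mathcal Z}\sum_{m,\nu}e^{-\beta\kappa_\nu}|A^+_{m\nu}|^2,\qquad
q\,|P^\tau_{\rm ej}-P_{\rm ej}|\le cNg^4\frac{\ln v}{\sqrt v}. \tag{C5}
$$

**5. Injection.** Up to a scalar, $H_-$ has the form of $H_+$ with $\hat n$ replaced by $N-\hat n$. Steps 1–4 thus give the same convergence and error bound for $(1-q)P^\tau_{\rm inj}$.

The pulse is even in time, so $\Theta^{-1}U_-\Theta=U_-^\dagger$ and $\langle\Theta\nu|U_-|\Theta m\rangle=\langle m|U_-|\nu\rangle$. Evaluating the injection trace in the time-reversed eigenbasis gives

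$$
(1-q)P_{\rm inj}=\frac1{\mathcal Z}\sum_{m,\nu}e^{-\beta\kappa_m}|A^-_{m\nu}|^2. \tag{C6}
$$

By Eq. (4), the sums in Eqs. (C5) and (C6) agree term by term. This proves Eq. (5). For $\delta_{\max}\ge3$ we have $\delta_{\max}\ge v\ge\sqrt5\,\delta_{\max}/3>2$, which gives Eq. (6).

Norm convergence allows us to restrict the sum over $m$ to a given impurity momentum, which proves Eq. (7). The value of $\beta$ entered the convergence estimates only in step 3, where any $\beta>0$ suffices at the cost of a different constant. This proves Eq. (9). ∎

## Appendix D: Thermalized driven impurity

Here $\delta(t)=v(t)=e^t$. The Lemma holds with the same proof, since the damping rate is $e^t\sin y$ and the second derivative of the phase has magnitude $e^t|\cos y|$.

Let $|j\rangle$ be an eigenstate of $K+V$ with eigenvalue $\lambda_j$, and define

$$
B_{mj}(z)=\lim_{t_2\to\infty,\ t_1\to-\infty}e^{i\kappa_mt_2-i\lambda_jt_1}\langle m|U_z(t_2,t_1)|j\rangle .
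$$

The limit in $t_2$ is controlled as in App. B. The limit in $t_1$ is uniform because $e^{t+z}\hat n$ is integrable in norm at $-\infty$. The argument of App. B then gives $B_{mj}(i\pi)=e^{-\pi(\lambda_j-\kappa_m)}B_{mj}(0)$.

At $z=i\pi$ the evolution is unitary. The numbers $B_{mj}(i\pi)^*$ are thus the components of a norm limit of unit vectors, and

$$
\sum_je^{-\beta\lambda_j}|B_{mj}(0)|^2=e^{-\beta\kappa_m}\sum_j|B_{mj}(i\pi)|^2=e^{-\beta\kappa_m}.
$$

Summing over $m$ and dividing by $Z_V$ gives $Q_\downarrow=Z_0/Z_V$.

To justify exchanging the sums with the limits, repeat App. C with

$$
L\xi=K\xi-\xi(K+V),\qquad\xi_0=\frac{e^{-\beta(K+V)/2}}{\sqrt{Z_V}},\qquad\psi_\tau(t)=\mathcal U_0(t,-\tau)\xi_0 .
$$

Because $(L+V)\xi_0=0$, Duhamel's formula replaces the right side of Eq. (C2) by $Ne^{-\tau}$. Equation (C1) replaces that of Eq. (C3) by $2N+g$. Step 2 then applies directly to $\xi=\psi_\tau(0)$.

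In step 3 we use the Peierls inequality $Z_V\ge\sum_me^{-\beta\langle m|K+V|m\rangle}=Z_0$. Step 4 is unchanged. Replacing $\hat n$ by $N-\hat n$ gives $Q_\uparrow$. ∎
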